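\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CH}{\mathcal{C}}
\newcommand{\QH}{\mathcal{Q}}
\newcommand{\RH}{\mathcal{R}}
\newcommand{\LH}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Laminates and Their Limits in Monoclinic-I Martensite}
\author{Claude}
\date{Autonomous unpublished manuscript}

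\begin{document}
\maketitle

\begin{abstract}
We compare the symmetrised lamination convex hull $\LH$ and the symmetrised rank-one convex hull $\RH$ of the variants of a martensite with a cubic parent phase, in geometrically linear elasticity. For every such material we prove that $\RH$ is the closure of $\LH$ and that $\LH$ contains the relative interior of $\RH$. This disproves the conjecture of Chenchiah and Schl\"omerkemper that $\RH\setminus\LH$ is five-dimensional for monoclinic-I martensite. In fact their five-dimensional continuum of $T_3$s lies entirely in $\LH$.

Nevertheless we prove their conjecture that $\LH\neq\RH$ for generic monoclinic-Ia martensite, including NiTi. The difference contains an explicit ruled surface in a three-dimensional face of the convex hull.
\end{abstract}

\section{Introduction}

The strains that a shape-memory crystal can recover are modelled by the quasiconvex hull $\QH(\E)$ of its set $\E$ of transformation strains \cite{BJ,Bh}. Two inner bounds are in common use. The lamination convex hull $\LH(\E)$ consists of the strains attained by laminates of finite order. The rank-one convex hull $\RH(\E)$ also allows laminates of infinite order, such as the $T_3$ microstructures of \cite{BFJK}. We work in the geometrically linear theory, so all hulls are the symmetrised ones.

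For the tetragonal, trigonal and orthorhombic martensites considered by Bhattacharya and Kohn \cite{BK}, these hulls equal the convex hull $\CH(\E)$. For the twelve variants of monoclinic-I martensite, the low-temperature phase of NiTi, they are in general smaller. Chenchiah and Schl\"omerkemper \cite{CS} divided these materials into two kinds, Ia and Ib, with all the examples known to them of the first kind. They proved that $\RH(\E)$ contains a five-dimensional continuum of $T_3$s. On this evidence they conjectured, for generic lattice parameters, that $\LH(\E)\neq\RH(\E)$ in monoclinic-Ia martensite and that the difference is five-dimensional \cite[Sections 1 and 8.1]{CS}.

Since then Peigney \cite{Pe} has obtained inner and outer bounds on $\QH(\E)$, and Indergand et al.\ \cite{IKRTZ} have studied the rigidity and energy scaling of a $T_3$. Kol\'a\v{r} \cite{Ko} and Harris \cite{Ha} constructed sets of $2\times2$ matrices whose lamination hulls are not closed, and Harris also found a connected compact lamination hull that is smaller than the rank-one convex hull. To our knowledge both conjectures have remained open. We prove the first and disprove the second.

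\paragraph{Strategy.}
The interior and the boundary of $\RH(\E)$ call for different methods.

For the interior we use the fact that a compatible direction which nearly lies in a hyperplane can be tilted into it. This lets us build rank-one convex functions from the distance to the boundary of any open lamination convex set. The model is Oka's lemma in complex analysis, together with the Runge property of star-shaped pseudoconvex domains \cite{DG,Ho}. Cubic symmetry supplies the star-shapedness, through repeated twinning. Symmetry-related twins were used for inner bounds already in \cite{BK}.

On the boundary we study tetrahedral faces in which the compatible directions form a plane and a quadratic cone. Two kinds of lamination compete there, and it is optimal to alternate them in infinitesimal steps. The resulting pattern is known as a herringbone in the theory of diagonally concave functions \cite{VZ}.

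\paragraph{Results.}
Let $\alpha\ne\beta$ and $\delta,\eps>0$ be the lattice parameters (Section~\ref{sec:strains}) and put $D=(\alpha-\beta)\delta+\eps^2-\delta^2$. Kind Ia means $\eps<\delta$ and kind Ib means $\eps>\delta$.

First, for every martensite with a cubic parent phase and for all lattice parameters,
\[
\RH(\E)=\overline{\LH(\E)} .
\]
Moreover $\LH(\E)$ contains the relative interior of $\RH(\E)$, and $\RH(\E)\setminus\LH(\E)$ has finite four-dimensional Hausdorff measure (Theorem~\ref{thm:closure}).

Second, every strain in the five-dimensional continuum of \cite{CS} is attained by a laminate of finite order. This includes the strains on the boundary of the hull (Corollary~\ref{cor:T3}).

Third, $\LH(\E)$ is in general not closed. For monoclinic-Ia martensite with $D\neq0$ the set $\RH(\E)\setminus\LH(\E)$ contains a two-dimensional surface, except possibly when $\alpha-\beta=\delta+\eps$ and $\delta\le3\eps$. The same holds for an open set of monoclinic-Ib martensites (Theorem~\ref{thm:notclosed}). The condition $D\ne0$ is necessary. The cases that we do not decide are listed in Section~\ref{sec:conclusions}.

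\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:open} and~\ref{sec:mirror} contain the two abstract results, on open lamination convex sets and on tetrahedra, and are independent of each other. We list the transformation strains in Section~\ref{sec:strains}. The first two main results are proved in Section~\ref{sec:laminates} and the third in Section~\ref{sec:nonlaminates}.

\paragraph{Notation.}
$\Sy$ is the space of real symmetric $3\times3$ matrices with inner product $\langle e,f\rangle=\operatorname{Tr}(ef)$ and norm $|\cdot|$. The trace-free subspace is $\Sy_0$, and for a unit vector $m$ we set $W_m=\{e\in\Sy_0: m\cdot em=0\}$. We write $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $t^+=\max\{t,0\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Strain compatibility}

A strain is \emph{compatible} if it has the form $a\odot b$. Two strains, or the segment joining them, are compatible if their difference is. Strains $e,f$ of equal trace are compatible if and only if $\det(e-f)=0$ \cite[Lemma 2.2]{CS}.

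A rotation $R$ acts on strains by $e\mapsto ReR^T$. If $\sigma$ is the half-turn about the unit vector $m$, then
\begin{equation}\label{eq:mallard}
\sigma e-e=4\,m\odot\big((m\cdot em)m-em\big).
\end{equation}
Thus $e$ and $\sigma e$ are always compatible. This is Mallard's law \cite{Bh}.

\subsection{Semi-convex hulls}

A set is \emph{lamination convex} if it contains every compatible segment whose end points it contains. Put $\LH_0(K)=K$, let $\LH_{k+1}(K)$ be the union of the compatible segments with end points in $\LH_k(K)$, and let $\LH(K)=\bigcup_k\LH_k(K)$.

A function $\Sy\to\R$ is \emph{rank-one convex} if it is convex on compatible segments. Such functions are continuous. For compact $K$, the hull $\RH(K)$ is the common zero set of the non-negative rank-one convex functions that vanish on $K$. It is compact and lamination convex, $\RH(\RH(K))=\RH(K)$, and
\[
\LH(K)\subset\RH(K)\subset\QH(K)\subset\CH(K).
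\]
The hulls commute with translations, dilations and rotations. If $F$ is a face of $\CH(K)$, induction on $k$ gives
\begin{equation}\label{eq:face}
\LH(K)\cap F=\LH(K\cap F).
\end{equation}

\begin{lemma}[{\cite[Theorem 2.11]{CS}}]\label{lem:edges}
If $K$ is finite and all edges of $\CH(K)$ are compatible, then $\LH(K)=\CH(K)$.
\end{lemma}

The next lemma is a version for subspaces of known localisation results, see \cite{Ki} and \cite[Lemma 2.3]{MS}.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $W\subset\Sy$ be a subspace and $K\subset W$ compact. Let $f$ be continuous on a neighbourhood of $\RH(K)$ in $W$ and convex on the compatible segments in that neighbourhood. Then $\max_{\RH(K)}f=\max_Kf$.
\end{lemma}

\begin{proof}
Suppose not. After mollifying and adding a small multiple of $|x|^2$, we may assume that $f$ is smooth and that $D^2f(v,v)\ge3\tau>0$ for compatible unit $v\in W$. Let $x_0\in\RH(K)\setminus K$ be a maximiser, let $P$ be the orthogonal projection onto $W$, and put
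\[
g(x)=f(Px)-f(x_0)-\tau|x-x_0|^2+N|x-Px|^2 .
\]
The compatible unit strains form a compact set. So for large $N$ we have $D^2g(x_0)(v,v)>0$ for all of them. Hence $g$ is convex on the compatible segments in a closed ball $B\subset\Sy$, with centre $x_0$ and radius $r$, that misses $K$.

The compact set $\{x\in\partial B: g(x)\ge-\tau r^2/2\}$ misses $\RH(K)$. Adding finitely many functions, we obtain a rank-one convex $F\ge0$ that vanishes on $K$ and exceeds $g+\tau r^2/2$ on $\partial B$. Replace $F$ in $B$ by $\max\{F,g+\tau r^2/2\}$. The new function is rank-one convex, vanishes on $K$ and is positive at $x_0$, a contradiction.
\end{proof}

\subsection{$T_3$s}

We recall the following from \cite[Section 4]{CS}. Three strains $e_1,e_2,e_3$ of equal trace form a $T_3$ if and only if $\det(e_1-e_2)$, $\det(e_2-e_3)$ and $\det(e_3-e_1)$ are non-zero and have the same sign. Their plane then has exactly three compatible directions, and exactly one compatible line through each $e_i$ meets the opposite side of the triangle. The pairwise intersections of these three lines are the \emph{nodes}. We call the shortest segment containing $e_i$ and the nodes on its line the \emph{arm} of $e_i$. The arms and the triangle spanned by the nodes lie in $\RH(\{e_1,e_2,e_3\})$. We also need the converse.

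\begin{lemma}\label{lem:T3hull}
The rank-one convex hull of a $T_3$ is the union of its arms and the triangle spanned by its nodes.
\end{lemma}

\begin{proof}
Let $l_i$ be a non-zero affine function on the plane that vanishes on the $i$th line. Scale these so that $l_1+l_2+l_3$ is a non-positive constant. Each $l_i$ is positive at exactly one vertex, and no two are positive at the same vertex. So after relabelling, $l_{i+1}$ is positive at $e_i$ only (indices modulo $3$).

The functions $l_{i+1}^+(-l_i)^+$ vanish at the vertices and are convex in the three compatible directions. By Lemma~\ref{lem:max} they vanish on the hull. At a point of the hull with $l_2>0$ we thus get $l_1\ge0$, hence $l_3<0$, hence $l_1=0$. Such a point lies on the arm of $e_1$. The other indices are alike, and the set where all $l_i\le0$ is the triangle of nodes.
\end{proof}

\section{Open lamination convex sets}\label{sec:open}

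In this section $W$ is either $\Sy_0$ or $W_m$, and ``open'' means open in $W$.

\begin{lemma}[Tilting]\label{lem:tilt}
There is a constant $C$ with the following property. For all $\xi,v\in W$ with $|\xi|=1$ and $v$ compatible, there is a compatible $v'\in W$ such that
\[
\langle\xi,v'\rangle=0,\qquad |v-v'|^2\le C\,|v|\,|\langle\xi,v\rangle| .
\]
\end{lemma}

\begin{proof}
We may assume that $v=a\odot b$ with $a,b$ orthonormal and that $\ell=\langle\xi,v\rangle>0$. We embed $v$ in polynomial families of compatible strains in $W$. We claim that if $\langle\xi,\cdot\rangle$ is positive on these families for all parameters in $[-\rho,\rho]$, where $\rho\le\frac12$, then $\rho^2\le C_0\ell$ with an absolute constant $C_0$. The lemma follows: take $\rho^2=2C_0\ell$ if this is at most $\frac14$, and take $v'=0$ otherwise.

We use the following fact. If a multi-affine polynomial is positive at the corners of $[-\rho,\rho]^k$, then $\rho^j$ times the modulus of any coefficient of degree $j$ is at most the constant term. Indeed the former is a signed average of the corner values and the latter is their average.

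Let $W=\Sy_0$ and $n=a\times b$. We use the two families
\[
(a+sn)\odot(b+tn-sta),\qquad v+s(a\odot a-b\odot b).
\]
Let $P_1,\dots,P_4$ be the inner products of $\xi$ with $n\odot b$, $a\odot n$, $n\odot n-a\odot a$ and $a\odot a-b\odot b$. On the two families $\langle\xi,\cdot\rangle$ equals $\ell+sP_1+t(1-s^2)P_2+stP_3$ and $\ell+sP_4$. Since $s^2=\rho^2$ at the corners, all $|P_i|\le2\ell/\rho^2$. The numbers $\ell,P_1,\dots,P_4$ are coordinates of the unit vector $\xi$, so the claim follows.

Let $W=W_m$. We may assume that $a\perp m$ and $b=xm+y\bar a$, where $\bar a=m\times a$. We use the family
\[
(a+s\bar a)\odot\big((x+t)m+(y+t')(\bar a-sa)\big).
\]
Now let $P_1,\dots,P_4$ be the inner products of $\xi$ with the basis $a\odot m$, $\bar a\odot m$, $a\odot\bar a$, $\bar a\odot\bar a-a\odot a$. Then $\langle\xi,\cdot\rangle$ equals
\[
(x+t)(P_1+sP_2)+(y+t')\big((1-s^2)P_3+sP_4\big).
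\]
Taking $s=0$ gives $\rho|P_1|,\rho|P_3|\le\ell$. At the corners the constant term is $\ell-y\rho^2P_3\le2\ell$. Hence $\rho^2|P_2|,\rho^2|P_4|\le2\ell$, and the claim follows again.
\end{proof}

\begin{proposition}\label{prop:dist}
Let $\Omega\subsetneq W$ be open and lamination convex, and let $K$ be compact with $\RH(K)\subset\Omega$. Then
\[
\dist(\RH(K),W\setminus\Omega)=\dist(K,W\setminus\Omega).
\]
\end{proposition}

\begin{proof}
Let $d=\dist(\cdot,W\setminus\Omega)$ and choose an open neighbourhood $O$ of $\RH(K)$ on which $d\ge d_0>0$. Put $C_1=C/d_0$ and $\psi(x)=\exp(M|x|^2)$, where $2M=1+C_1^2/4$. The derivatives of $\psi$ in any unit direction satisfy $\psi''-C_1|\psi'|\ge1$. Let $\tau>0$, $N>C_1^2/(4\tau)$ and
\[
u=\tau\psi-d,\qquad f=e^{Nu}.
\]
We show that $f$ is convex on the compatible segments in $O$. The result then follows from Lemma~\ref{lem:max} on letting $\tau\to0$.

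Fix $x\in O$ and a compatible unit $v\in W$. Let $y$ be a point of $W\setminus\Omega$ nearest to $x$, and put $\xi=(y-x)/d(x)$ and $\ell=\langle\xi,v\rangle$. Whenever $v'\perp\xi$ and $y+sv'\in W\setminus\Omega$, we have
\[
d(x+sv)\le|y-x+s(v'-v)|\le d(x)-s\ell+\frac{s^2|v'-v|^2}{2d_0}.
\]
Put $k=\ell+\tau\psi'(x)$. The choice $v'=0$ gives
\begin{equation}\label{eq:two}
f(x+sv)\ge f(x)(1+Nks)-O(s^2)
\end{equation}
for both signs of $s$. Next take $v'$ from Lemma~\ref{lem:tilt}. As $\Omega$ is lamination convex and $y\notin\Omega$, we have $y+sv'\notin\Omega$ for all $s$ of at least one sign. Moreover $\tau\psi''-C_1|\ell|\ge\tau-C_1|k|$. So for that sign
\begin{equation}\label{eq:one}
f(x+sv)\ge f(x)\Big(1+Nks+\tfrac N2\big(\tau-C_1|k|+Nk^2\big)s^2\Big)+o(s^2),
\end{equation}
and the coefficient of $s^2$ is positive by the choice of $N$.

If $f$ were not convex on some compatible segment, then $f$ minus an affine function would have a maximum at an interior point $x$ of it. By \eqref{eq:two} the affine function has slope $Nkf(x)$. This contradicts \eqref{eq:one}.
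\end{proof}

\begin{theorem}\label{thm:star}
Let $\Omega\subset W$ be open and lamination convex. If $K$ is compact and $tK\subset\Omega$ for all $t\in[0,1]$, then $\RH(K)\subset\Omega$.
\end{theorem}

\begin{proof}
We may assume $\Omega\ne W$. All the sets $tK$ have distance at least some $\varrho>0$ from $W\setminus\Omega$. The inclusion $t\RH(K)\subset\Omega$ holds for $t=0$. If it holds for some $t\in[0,1]$, then by Proposition~\ref{prop:dist} it holds for every $t'$ with $|t'-t|\max_{x\in\RH(K)}|x|<\varrho$. We reach $t=1$ in finitely many steps.
\end{proof}

The interior of a lamination convex set is lamination convex, as one sees by translating segments. Applying the theorem to the sets $tK$ with $t<1$, we obtain:

\begin{corollary}\label{cor:star}
Let $K\subset W$ be compact. If $tK$ lies in the interior of $\LH(K)$ for all $t\in[0,1)$, then $t\RH(K)\subset\LH(K)$ for all $t\in[0,1)$.
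\end{corollary}

\section{Mirror tetrahedra}\label{sec:mirror}

\begin{definition}\label{def:mirror}
Four affinely independent strains $(A,B,A',B')$ of equal trace form a \emph{mirror tetrahedron} if a half-turn exchanges $A$ with $B$ and $A'$ with $B'$, and $A$ is compatible with $B'$ but not with $A'$. Its \emph{parameters} $a$ and $c$ are defined by
\begin{align*}
\det\big(B+t(A'-B)-A\big)&=t\big((1-t)a+t\big)\det(A'-A)\qquad(t\in\R),\\
\det\big(\tfrac12(A'+B'-A-B)\big)&=c\,\det(A'-A).
\end{align*}
\end{definition}

The first determinant has this form because $B$ is compatible with both $A$ and $A'$.

\begin{theorem}\label{thm:mirror}
Let $X=\{A,B,A',B'\}$ be a mirror tetrahedron with $a<0<c$. Then $\overline{\LH(X)}\setminus\LH(X)$ contains a two-dimensional ruled surface.
\end{theorem}

The proof occupies the rest of this section. We enclose $X$ in a lamination convex set $\BB$. We then find a surface in $\BB$ that can be approached by laminates but cannot be reached by finitely many laminations within $\BB$. Throughout, $T=\CH(X)$ and $A=0$.

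\subsection{Coordinates}

Choose an orthonormal frame whose third vector is the axis of the half-turn and in which $\frac12(A'+B'-A-B)=\diag(k_1,k_2,k_3)$. The span of $X$ consists of the sums of $z\diag(k_1,k_2,k_3)$ and a strain with entries $e_{13},e_{23}$ only. On this span
\begin{equation}\label{eq:cubic}
\det=z\,(k_1k_2k_3z^2-k_2e_{13}^2-k_1e_{23}^2).
\end{equation}
We call $z$ the \emph{height}. It is $0$ at $A,B$ and $1$ at $A',B'$. The $k_i$ are non-zero with sum zero, and the quadratic factor vanishes at $B'$. Hence $k_1k_2<0$. So in suitable linear coordinates $(z,U,V)$ the determinant is $k_1k_2k_3\,zq$, where
\[
q=z^2-UV,
\]
and the half-turn acts on differences by $(z,U,V)\mapsto(z,-U,-V)$. A compatible segment is either \emph{horizontal} ($z$ is constant) or \emph{null}, that is, parallel to one of the vectors
\[
n(\chi)=(1,e^{2\chi},e^{-2\chi}),\qquad \bar n(\chi)=(1,-e^{2\chi},-e^{-2\chi}).
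\]

On the compatible edge $L(z)=B+z(A'-B)$ we have $q=((1-z)a+z)/c$. This vanishes at some $z_1\in(0,1)$. Rescaling $U$ and $V$, we arrange that $L(z_1)=z_1n(0)$. Since $q(B)<0\le q(n(0)-n(\chi))$ for all $\chi$, we must have $A'-B=\bar n(\kappa)$ for some $\kappa$. Thus
\[
L(z)=z_1n(0)+(z-z_1)\bar n(\kappa),\qquad B=L(0),\quad A'=L(1),\quad B'=n(\kappa).
\]
Affine independence gives $\kappa\neq0$. Exchanging $U$ and $V$ if necessary, we take $\kappa>0$. Define $z_*$, $\theta_1\in(0,\kappa]$ and $\theta_*$ by
\[
z_*=\min\{1,z_1\cosh^2\kappa\},\qquad \tanh\kappa\tanh\theta_1=1-\frac{z_1}{z_*},\qquad \theta_*=\frac{\kappa+\theta_1}2 .
\]
If $z_*<1$, then $\theta_1=\theta_*=\kappa$.

For $\theta\in[0,\theta_*]$ we always write $\eta=\min\{\theta,\theta_1\}$. We introduce the linear functions
\[
h_\theta=\tfrac12(Ue^{-2\theta}+Ve^{2\theta})-z\cosh2(\theta-\eta),\qquad r_\theta=\partial_\theta h_\theta,\qquad H=-h_0,\qquad \Sigma=\tfrac12r_0=\tfrac12(V-U).
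\]
Both $h_\theta$ and $r_\theta$ vanish at $n(\eta)$. Checking the vertices shows that
\begin{equation}\label{eq:wedge}
\Sigma\le H\tanh\kappa\quad\text{on }T.
\end{equation}
Where $H>0$ we put
\[
w=\frac\Sigma H,\qquad \lambda=\frac q{2H}=z-\tfrac12H(1-w^2).
\]
The points with $H>0$ and $|w|<1$ are exactly the points $x=\lambda n(0)+(z-\lambda)\bar n(\chi)$ with $z>\lambda$, and there $w=\tanh\chi$. At such a point
\begin{equation}\label{eq:h}
h_\theta(x)=b(\theta,\chi)\big(\lambda e^{S(\theta,\chi)}-z\big),
\end{equation}
where
\begin{gather*}
b(\theta,\chi)=\cosh2(\theta-\eta)+\cosh2(\theta-\chi)=2\cosh(\chi-\eta)\cosh(2\theta-\chi-\eta),\\
S(\theta,\chi)=\log\frac{\cosh\chi\,\cosh(2\theta-\chi)}{\cosh(\chi-\eta)\cosh(2\theta-\chi-\eta)}.
\end{gather*}
The derivative of the last expression in $\eta$ vanishes at $\eta=\theta$. So $S$ is $C^1$, with $S(0,\chi)=0$ and
\begin{equation}\label{eq:S}
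S_\theta=2\phi(\chi-\chi^*),\qquad S_\chi=\phi(\chi-\tfrac\eta2)-\phi(\chi-\chi^*).
\end{equation}
Here
\[
\chi^*(\theta)=2\theta-\tfrac\eta2,\qquad \phi(y)=\tanh(y+\tfrac\eta2)-\tanh(y-\tfrac\eta2)=\frac{2\sinh\eta}{\cosh2y+\cosh\eta}.
\]
For $\theta>0$ the function $\phi$ is positive, even and strictly decreasing in $|y|$.

For $\theta,z>0$ let $P(\theta,\chi,z)$ be the point above with $\lambda=ze^{-S(\theta,\chi)}$. It lies on the horizontal line $\{h_\theta=0\}$ at height $z$. On this line $r_\theta$ is an affine coordinate with origin $zn(\eta)$, and
\begin{equation}\label{eq:r}
r_\theta(P(\theta,\chi,z))=z\,b\,S_\theta=4z\sinh\eta\,\frac{\cosh(\chi-\eta)}{\cosh(2\theta-\chi)}
\end{equation}
is positive and strictly increasing in $\chi$. By the choice of $\theta_1$ we have $z_1e^{S(\theta_*,\kappa)}=z_*$, that is, $L(z_*)=P(\theta_*,\kappa,z_*)$.

\subsection{An outer bound}

By \eqref{eq:S}, the maximum of $S_\theta(\theta,\chi)$ over $\chi\le\kappa$ is attained at
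\[
\bar\chi(\theta)=\min\{\chi^*(\theta),\kappa\}\ge\theta .
\]
Let $\theta_2\in(0,\theta_*)$ solve $\chi^*(\theta_2)=\kappa$. We define a strictly increasing function $Z$ on $[0,\theta_*]$ by
\[
(\log Z)'=m(\theta):=S_\theta(\theta,\bar\chi(\theta)),\qquad Z(\theta_*)=z_* .
\]
Thus $Z=z_1e^{S(\cdot,\kappa)}$ on $[\theta_2,\theta_*]$. We define $\Lambda$ on $(-\infty,\tanh\kappa]$ by $\Lambda(w)=Z(0)$ for $w\le0$ and
\[
\Lambda(\tanh\chi^*(\theta))=Z(\theta)e^{-S(\theta,\chi^*(\theta))}\qquad(0\le\theta\le\theta_2).
\]
Finally, for $\chi\le\kappa$ let $\Delta(\theta,\chi)=\log Z(\theta)-\log\Lambda(\tanh\chi)-S(\theta,\chi)$.

\begin{lemma}\label{lem:Delta}
\begin{enumerate}
\item[(i)] $\Lambda$ is $C^1$ and convex, and $\Lambda'(w)>0$ for $w>0$.
\item[(ii)] For $\theta>0$, the sign of $\Delta(\theta,\chi)$ is that of $\bar\chi(\theta)-\chi$.
\item[(iii)] For $0<\theta<\theta_2$ we have $\Delta(\theta,\chi)=O(|\chi-\chi^*(\theta)|^3)$ as $\chi\to\chi^*(\theta)$.
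\end{enumerate}
\end{lemma}

\begin{proof}
At $w=\tanh\chi$ with $\chi=\chi^*(\theta)$ we have
\[
\Lambda'=-S_\chi\,\Lambda\cosh^2\chi=\big(2\tanh\tfrac\eta2-\tanh\chi+\tanh(\chi-\eta)\big)\Lambda\cosh^2\chi .
\]
The bracket vanishes at $\theta=0$. Where $\chi\ge\frac32\eta>0$, its derivative in $\chi$ is positive and its derivative in $\eta$ is non-negative. So it increases strictly with $\theta$, which proves (i).

The function $\Delta$ vanishes on the graph of $\bar\chi$ and on $\{\theta=0,\ \chi\le0\}$. Its derivative $\Delta_\theta=S_\theta(\theta,\bar\chi)-S_\theta(\theta,\chi)$ is positive off that graph when $\theta>0$, and is $O(|\chi-\chi^*|^2)$ when $\theta<\theta_2$. Integration in $\theta$ gives (ii) and (iii).
\end{proof}

Our outer bound is $\BB=(\BB_1\cap\BB_2)\cup\BB_3$, where
\begin{align*}
\BB_1&=\{x\in T:\ z\le z_*,\ h_\theta(x)\ge0\text{ for all $\theta$ with }Z(\theta)\ge z\},\\
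\BB_2&=\{x\in T:\ H\le0\ \text{ or }\ \lambda\ge\Lambda(w)\},\\
\BB_3&=\{x\in T:\ z>z_*,\ h_{\theta_*}(x)+2(z-z_*)\ge0\}.
\end{align*}
The set $\BB_3$ is empty if $z_*=1$. We need two lemmas on points at which $h_\theta$ vanishes.

\begin{lemma}\label{lem:position}
Let $\theta>0$ and let $x\in\BB_2$ satisfy $h_\theta(x)=0$ and $0<z\le Z(\theta)$. Then
\[
r_\theta(x)\le r_\theta(P(\theta,\bar\chi,z))=z\,m\,b(\theta,\bar\chi),
\]
and the inequality is strict if $z<Z(\theta)$.
\end{lemma}

\begin{proof}
Consider the line $\{h_\theta=0\}$ at height $z$. On it $H$ is negative at $zn(\eta)$ and positive at $P(\theta,\bar\chi,z)$, so $H$ increases with $r_\theta$. Where $H>0$, the fractional linear function $w$ also increases, by \eqref{eq:r}. Hence, by \eqref{eq:wedge}, if $r_\theta(x)\ge r_\theta(P(\theta,\bar\chi,z))$ then $x=P(\theta,\chi,z)$ with $\bar\chi\le\chi\le\kappa$. There
\[
1\le\frac{\lambda}{\Lambda(w)}=\frac z{Z(\theta)}\,e^{\Delta(\theta,\chi)} .
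\]
By Lemma~\ref{lem:Delta}(ii) this forces $\chi=\bar\chi$ and $z=Z(\theta)$.
\end{proof}

We parametrise a null line by height and write
\[
h_\theta(x(z))=y(\theta)-z\,b(\theta).
\]
Then $y''=4y$. If the direction is $\bar n(\chi)$, then $b=b(\theta,\chi)$. If it is $n(\chi)$, then
\begin{equation}\label{eq:b}
b=\cosh2(\theta-\eta)-\cosh2(\theta-\chi)=2\sinh(\chi-\eta)\sinh(2\theta-\chi-\eta),
\end{equation}
which is positive exactly when $\theta_1<\chi<2\theta-\theta_1$.

\begin{lemma}\label{lem:tangent}
Let $x(z)$ be a null line and $0<\rho\le1$. Suppose that $F=y-\rho Zb$ has a local minimum, with value $0$, at $\theta\in(0,\theta_*)$. Suppose also that $x=x(\rho Z(\theta))$ lies in $\BB_2$, and that $r_\theta(x)>0$ or $b(\theta)>0$. Then $\rho=1$, $x=P(\theta,\bar\chi,Z(\theta))$, and the line has direction $\bar n(\bar\chi)$.
\end{lemma}

\begin{proof}
Put $z=\rho Z(\theta)$. The equation $F'(\theta)=0$ reads $r_\theta(x)=zmb$. So Lemma~\ref{lem:position} gives $0<b\le b(\theta,\bar\chi)$. Set
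\[
t=\frac{b'}{2b},\qquad \bar t=\tanh(2\theta-\bar\chi-\eta),\qquad t_0=\tanh(2\theta-\bar\chi)>0 .
\]
If the direction is $\bar n(\chi)$, then $|\theta-\chi|\le\bar\chi-\theta$. Hence $t=\tanh(2\theta-\chi-\eta)\ge\bar t$, with equality only if $\chi=\bar\chi$. If the direction is $n(\chi)$, then $\theta>\theta_1$ and $t=\coth(2\theta-\chi-\eta)>1>\bar t$. By Lemma~\ref{lem:position} it therefore suffices to exclude $t>\bar t$.

We take derivatives from the left. Let $\iota=1$ if $\theta\le\theta_1$ and $\iota=0$ otherwise. Then $b''=4b-4\iota$, and $4/b=2(1-t^2)$ if $\iota=1$. Consequently
\[
-\frac{F''(\theta)}{zb}=m'+m^2+4mt-2\iota(1-t^2).
\]
In differentiating $m=2(t_0-\bar t)$ we may hold $\bar\chi$ fixed, since it is either constant or a critical point of $S_\theta(\theta,\cdot)$. This gives
\[
m'=4(\bar t^{\,2}-t_0^2)+2\iota(1-\bar t^{\,2})=-m^2-4m\bar t+2\iota(1-\bar t^{\,2}),
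\]
and so
\[
-\frac{F''(\theta)}{zb}=(t-\bar t)\big(4m+2\iota(t+\bar t)\big).
\]
Now $m>0$ and $m+\bar t=t_0+m/2>0$. Thus $t>\bar t$ would give $F''(\theta)<0$, which is impossible at a minimum.
\end{proof}

\begin{proposition}\label{prop:outer}
$\BB$ is lamination convex and contains $X$. In particular $\LH(X)\subset\BB$.
\end{proposition}

\begin{proof}
\emph{Step 1: the horizontal sections of $\BB_1\cap\BB_2$ are convex.}
Those of $\BB_1$ are convex. At heights $z\le Z(0)$ we have $H\le0$ on $\BB_1$, so $\BB_2$ imposes nothing. Let $z=Z(\theta)$ with $\theta>0$, and consider points with $H>0$. If $w\le-1$, then $\lambda\ge z>\Lambda(w)$. If $|w|<1$, then by \eqref{eq:h} the inequality $h_\theta\ge0$ means $\lambda\ge\Lambda(w)e^{\Delta}$. So $\BB_2$ imposes nothing where $w\le\bar w:=\tanh\bar\chi(\theta)$. This settles the case $\theta\ge\theta_2$.

Let $\theta<\theta_2$. We have
\[
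h_\theta=z\big(\cosh2\theta-\cosh2(\theta-\eta)\big)-H\cosh2\theta+\Sigma\sinh2\theta .
\]
Thus $h_\theta\ge0$ has the form $u_0H+v_0\Sigma\le1$, or $1/H\ge G_0(w):=u_0+v_0w$. For $|w|<1$ the condition $\lambda\ge\Lambda(w)$ reads
\[
\frac1H\ge G(w):=\frac{1-w^2}{2Y},\qquad Y=z-\Lambda(w),
\]
with $G=+\infty$ where $Y\le0$. Replacing $\Lambda$ by $\Lambda e^\Delta$ in this formula yields $G_0$. So $G-G_0=O(|w-\bar w|^3)$ by Lemma~\ref{lem:Delta}(iii). Apart from at most one $w>0$, where $\Lambda$ is not smooth,
\[
2Y^3G''(w)=-2Y^2+\big((1-w^2)\Lambda''-4w\Lambda'\big)Y+2(1-w^2)\Lambda'^2 .
\]
Fix $w\in(\bar w,\tanh\kappa)$ and regard the right-hand side as a polynomial in $Y$. It is concave and positive at $Y=0$. By the third-order contact just noted, it vanishes at the value of $Y$ belonging to the height whose $\bar w$ equals $w$. That height exceeds $z$. Hence $G''(w)>0$ wherever $G$ is finite.

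It follows that the function equal to $G_0$ for $w\le\bar w$ and to $G$ for $w\ge\bar w$ is convex. So in $\{H>0\}$ the section is cut out of $\BB_1$ by linear inequalities $uH+v\Sigma\le1$ with $v\ge v_0$. Points of $\BB_1$ with $H=0$ satisfy these too, because $\Sigma\le0$ there. Restricting a segment to its part in $\{H\ge0\}$, we see that the section is convex.

\emph{Step 2: $\BB_2$ contains each null segment with end points in $\BB_2$.}
For $w_0\in[0,\tanh\kappa]$, the function
\[
\tfrac12q-\Lambda(w_0)H-\Lambda'(w_0)(\Sigma-w_0H)
\]
is affine on null lines. By Lemma~\ref{lem:Delta}(i), a point of $T$ with $H>0$ lies in $\BB_2$ exactly when all these functions are non-negative there. They are also non-negative at points of $T$ with $H=0$, where $q=\Sigma^2$ and $\Sigma\le0$. Again we restrict the segment to $\{H\ge0\}$.

\emph{Step 3: the same holds for $\BB_1\cap\BB_2$.}
Let $x(z)$, $z'\le z\le z''$, be a null segment with end points in $\BB_1\cap\BB_2$. By Step 2 it lies in $\BB_2$. Suppose that $h_\theta(x(z))<0$ for some $z\in(z',z'')$ and some $\theta$ with $Z(\theta)\ge z$. As $h_\theta(x(z'))\ge0$, we have $b(\theta)>0$. Therefore $h_\theta(x(z''))<0$, which forces $Z(\theta)<z''$. So $\theta$ lies in the interval $J=\{z'\le Z\le z''\}$. At its right end point $\theta''$ we have $Z(\theta'')=z''$.

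Put $\zeta=y/b$ where $b>0$. The conditions at the two end points of the segment give
\[
\zeta\ge z'\ \text{ on }J\cap\{b>0\},\qquad \zeta(\theta'')\ge z'',\qquad\text{whereas}\quad\zeta(\theta)<z\le Z(\theta).
\]

Suppose first that $b$ is not positive throughout $J$. By \eqref{eq:b} it changes sign at some $\theta_0\in J$ with $\theta_1<\theta_0<\theta$, and $y(\theta_0)=h_{\theta_0}(x(z'))\ge0$. Beyond $\theta_1$ both $y$ and $b$ solve $u''=4u$. So $y'b-yb'$ has the constant value $-y(\theta_0)b'(\theta_0)\le0$. Then $\zeta(\theta)\ge\zeta(\theta'')\ge z''$, a contradiction.

Thus $b>0$ on $J$. Let $\rho=\min_J\zeta/Z<1$, and now let $\theta$ denote a minimiser. We have $\rho>0$. Otherwise $z'=0$ and $h_\theta(x(0))=0$; since $h_\theta(B)>0$, this gives $x(0)=A$ and $\zeta\equiv0$, contrary to $\zeta(\theta'')\ge z''$. The point $x=x(\rho Z(\theta))$ lies on the segment. By Lemma~\ref{lem:tangent}, $\theta$ is not interior to $J$. At an end point of $J$ where $Z$ equals $z'$ or $z''$ we have $\zeta\ge Z$. Only $\theta=0$ remains.

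In that case $H(x)=0$. Since $m(0)=0$, the inequality $(y-\rho Zb)'(0)\ge0$ reads $\Sigma(x)\ge0$. By \eqref{eq:wedge}, $x=\rho Z(0)n(0)$. The later points of the segment then have $H>0$ and $\lambda=\rho Z(0)<\Lambda(w)$. This is impossible in $\BB_2$.

\emph{Step 4: conclusion.}
By Step 1 the section of $\BB$ at height $z_*$ is that of $T\cap\{h_{\theta_*}\ge0\}$. Let $z_*<1$. The union of this section with $\BB_3$ is convex. Consider a null segment with end points in $\BB$ that crosses the height $z_*$. In the direction $n(\chi)$ the function $h_{\theta_*}$ is non-decreasing, and in the direction $\bar n(\chi)$ the function $h_{\theta_*}+2z$ is non-increasing. Using the lower end point in the first case and the upper one in the second, we get $h_{\theta_*}\ge0$ at the crossing. So both parts of the segment lie in $\BB$.

Finally, $A,B\in\BB$ because all $h_\theta$ are non-negative there. Also $A',B'\in\BB$ because $h_{\theta_*}(B')=0$ and $h_{\theta_*}(A')=2(z_*-1)$.
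\end{proof}

\subsection{The herringbone}

For $0<\theta<\theta_2$ let $\Gamma(\theta)=P(\theta,\chi^*(\theta),Z(\theta))$. We call the half-open horizontal segment $(Z(\theta)n(\eta),\Gamma(\theta)]$ a \emph{rib}. The ribs have positive length and distinct heights, and they vary continuously. So they form a ruled surface, and Theorem~\ref{thm:mirror} follows from the next two lemmas.

\begin{lemma}
Every rib lies in $\overline{\LH(X)}$.
\end{lemma}

\begin{proof}
We first show that, for $\theta\in[0,\theta_*]$,
\begin{equation}\label{eq:rays}
zn(\eta)\in\LH(X)\qquad\text{whenever}\quad0\le z\le z_1e^{S(\theta,\kappa)}.
\end{equation}
For $\theta=0$ this is the compatible segment $[A,L(z_1)]$. Next, $n(\theta_1)\in[A',B']$. This is clear if $\theta_1=\kappa$. Otherwise $z_*=1$, the three points lie on the line $\{h_{\theta_*}=0\}$, and $r_{\theta_*}(B')<0<r_{\theta_*}(A')$. So $[A,n(\theta_1)]\subset\LH(X)$, which gives \eqref{eq:rays} for $\theta\ge\theta_1$.

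Let $0<\theta<\theta_1$ and $z_\circ=z_1e^{S(\theta_1,\kappa)}\le1$. At height $1$, the arc $n([0,\theta_1])$ lies in the triangle bounded by its chord and its end tangents $\{h_0=0\}$ and $\{h_{\theta_1}=0\}$. The point $L(z_\circ)/z_\circ$ lies on the second tangent and has $h_0<0$. Hence the arc also lies in the triangle with vertices $n(\theta_1)$, $L(z_1)/z_1$ and $L(z_\circ)/z_\circ$. So for some $z\in[z_1,z_\circ]$,
\[
zn(\theta)\in[L(z),zn(\theta_1)]\subset\LH(X).
\]
As $h_\theta(n(\theta))=0<h_\theta(n(\theta_1))$, we have $h_\theta(L(z))\le0$, that is, $z\ge z_1e^{S(\theta,\kappa)}$. Laminating with $A$ completes the proof of \eqref{eq:rays}.

Call $P(\theta,\chi,z)$ \emph{admissible} if it lies in $\LH(X)$ and
\[
0<\theta\le\theta_2,\qquad\chi^*(\theta)\le\chi\le\kappa,\qquad z\le z_1e^{S(\theta,\kappa)} .
\]
In this range $S_\chi<0$ by \eqref{eq:S}, so $\lambda\le z_1$ and $\lambda n(0)\in\LH(X)$. Two moves preserve admissibility.
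\begin{enumerate}
\item Lower $\theta$, keeping $\chi$ and $\lambda$ fixed. This is a lamination with $\lambda n(0)$. The bound on $z$ persists because $S_\theta(\theta,\chi)\ge S_\theta(\theta,\kappa)$.
\item Lower $\chi$ to $\chi^*(\theta)$, keeping $\theta$ and $z$ fixed. By \eqref{eq:r} and \eqref{eq:rays} this is a lamination with $zn(\eta)$.
\end{enumerate}
Start from the admissible point $L(Z(\theta_2))=P(\theta_2,\kappa,Z(\theta_2))$ and alternate the moves along a partition $\theta_2=\vartheta_0>\dots>\vartheta_N=\theta$. We arrive at $P(\theta,\chi^*(\theta),z)\in\LH(X)$ with
\[
\log z=\log Z(\theta_2)-\sum_{j=0}^{N-1}\int_{\vartheta_{j+1}}^{\vartheta_j}S_\theta(\vartheta,\chi^*(\vartheta_j))\,d\vartheta .
\]
As the mesh tends to zero, $z\to Z(\theta)$. So the segments $[zn(\eta),P(\theta,\chi^*(\theta),z)]\subset\LH(X)$ converge to the closed rib.
\end{proof}

\begin{lemma}
No rib meets $\LH(X)$.
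\end{lemma}

\begin{proof}
Otherwise let $k$ be least such that $\LH_k(X)$ contains a point $x$ of a rib, with parameter $\theta$ say. As $0<Z(\theta)<z_*$, we have $k>0$. So $x$ is interior to a compatible segment with end points in $\LH_{k-1}(X)$. By Proposition~\ref{prop:outer} this segment lies in $\BB$.

Suppose that it is horizontal. Then $h_\theta$ is non-negative on it and vanishes at $x$, so $h_\theta$ vanishes on all of it. By Lemma~\ref{lem:position} the end point with the larger $r_\theta$ lies on the same rib. This contradicts the choice of $k$.

Suppose that it is null. By the definition of $\BB_1$, the function $F(\vartheta)=h_\vartheta(x(Z(\vartheta)))$ is non-negative near $\theta$, and $F(\theta)=0$. By Lemma~\ref{lem:tangent}, $x=\Gamma(\theta)$ and the direction is $\bar n(\chi)$ with $\chi=\chi^*(\theta)$. On this line $\lambda=\Lambda(\tanh\chi)$, so \eqref{eq:h} gives
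\[
F(\vartheta)=b(\vartheta,\chi)Z(\vartheta)\big(e^{-\Delta(\vartheta,\chi)}-1\big).
\]
By Lemma~\ref{lem:Delta}(ii) this is negative for $\vartheta>\theta$, a contradiction.
\end{proof}

\section{The transformation strains}\label{sec:strains}

We write a strain as $(d;p)$, where $d=(e_{11},e_{22},e_{33})$ and $p=(e_{23},e_{13},e_{12})$. Then
\begin{equation}\label{eq:det}
\det(d;p)=d_1d_2d_3+2p_1p_2p_3-d_1p_1^2-d_2p_2^2-d_3p_3^2 .
\end{equation}
The variants of a martensite with a cubic parent phase form an orbit of the rotation group of the cube. This group contains nine half-turns. Those about $(0,0,1)$ and $(1,\pm1,0)$ send $(d;p)$ to
\begin{equation}\label{eq:halfturns}
(d;-p_1,-p_2,p_3)\qquad\text{and}\qquad(d_2,d_1,d_3;\mp p_2,\mp p_1,p_3),
\end{equation}
and the others are obtained by permuting indices.

For monoclinic-I martensite we put
\[
\gamma=\alpha-\beta\ne0,\qquad\mu=\delta+\eps,\qquad\nu=\delta-\eps,\qquad\text{so that}\quad D=\gamma\delta-\mu\nu .
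\]
Table~\ref{tab:strains} lists the twelve strains $e^{(i)}\in\E$, numbered as in \cite{CS}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|cccc}
$i$ & $d$ & \multicolumn{4}{c}{$p$}\\ \hline
$1,2,3,4$ & $(0,0,-\gamma)$ & $(\eps,\eps,\delta)$ & $(-\eps,-\eps,\delta)$ & $(\eps,-\eps,-\delta)$ & $(-\eps,\eps,-\delta)$\\
$5,6,7,8$ & $(0,-\gamma,0)$ & $(\eps,\delta,\eps)$ & $(-\eps,\delta,-\eps)$ & $(\eps,-\delta,-\eps)$ & $(-\eps,-\delta,\eps)$\\
$9,10,11,12$ & $(-\gamma,0,0)$ & $(\delta,\eps,\eps)$ & $(\delta,-\eps,-\eps)$ & $(-\delta,\eps,-\eps)$ & $(-\delta,-\eps,\eps)$
\end{tabular}
\caption{The strains $e^{(i)}-\alpha I=(d;p)$ of monoclinic-I martensite.}\label{tab:strains}
\end{table}

\begin{remark}\label{rem:trivial}
If $D=0$, the strains are pairwise compatible \cite[Section 5]{CS}, so $\LH(\E)=\CH(\E)$. The same equality holds if $\eps=\delta$. Indeed $\CH(\E)$ is then the product of a triangle and a tetrahedron, and all its edges are compatible. (The statement in \cite[Section 6]{CS} that any two variants span an edge fails in this case, since $e^{(1)}+e^{(6)}=e^{(4)}+e^{(5)}$.)
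\end{remark}

\section{Strains attained by finite laminates}\label{sec:laminates}

In this section $E$ is the orbit of an arbitrary strain under the rotation group of the cube. Thus monoclinic-II and triclinic martensites are included.

\subsection{The interior of the hull}

\begin{theorem}\label{thm:closure}
$\RH(E)=\overline{\LH(E)}$, and $\LH(E)$ contains the relative interior of $\RH(E)$. The set $\RH(E)\setminus\LH(E)$ has finite four-dimensional Hausdorff measure.
\end{theorem}

\begin{proof}
Subtracting a multiple of the identity, we assume that $E\subset\Sy_0$. Let $x=(d;p)\in E$.

Suppose that $p=0$ or $d=0$. On the diagonal and on the off-diagonal strains, the group acts as a reflection group whose reflections are given by the half-turns about face diagonals. Each edge of an orbit polytope of a finite reflection group joins mirror images. So $\LH(E)=\CH(E)$ by \eqref{eq:mallard} and Lemma~\ref{lem:edges}.

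Now let $d\ne0$ and $p\ne0$, and let $\sigma_1,\dots,\sigma_9$ be the half-turns. The set $\LH(E)$ is invariant under them. So by \eqref{eq:mallard},
\[
\Phi(s):=\prod_{j=1}^9\big(I+s_j(\sigma_j-I)\big)\,x\in\LH(E)\qquad\text{for }s\in[0,1]^9 .
\]
The derivative of $\Phi$ at $0$ is $As=\sum_js_j(\sigma_jx-x)$. Let $c_j=\frac1{12}$ for the coordinate axes and $c_j=\frac16$ for the face diagonals. By \eqref{eq:halfturns},
\[
Ac=\tfrac1{12}(0;-4p)+\tfrac16(-6d;-4p)=-x .
\]

Moreover $A$ maps onto $\Sy_0$. Its range contains $(0;p_1,p_2,0)$ and $(0;p_2,p_1,0)$, and their analogues for the other pairs of indices. A strain $(0;y)$ orthogonal to all of these has $y\odot p=0$, hence $y=0$. So the range contains every off-diagonal strain. Modulo these it contains $(d_2-d_1)\diag(1,-1,0)$ and its two analogues, at least two of which are non-zero.

Let $A^+$ be a right inverse of $A$. The map
\[
w\mapsto h^{-1}\big(\Phi(hc+hA^+w)-(1-h)x\big)
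\]
is polynomial in $(h,w)$ and is the identity of $\Sy_0$ at $h=0$. All $c_j$ are positive. So the inverse function theorem gives $\varrho,h_0>0$ such that
\[
(1-h)x+hw\in\LH(E)\qquad\text{for }x\in E,\ |w|<\varrho,\ 0\le h\le h_0 .
\]
Thus the dilation with centre $w$ and ratio $1-h$ maps each of $\LH(E)$ and $\RH(E)$ into itself. By composition this holds for all ratios in $(0,1]$.

In particular, for $0<t<1$ and $x\in E$, the hull $\LH(E)$ contains the open ball of radius $(1-t)\varrho$ about $tx$. For small $t$ this ball contains $0$. Corollary~\ref{cor:star} now gives $t\RH(E)\subset\LH(E)$ for $0\le t<1$, which proves the first two assertions. Finally, $\RH(E)$ is compact and star-shaped with respect to every point of a ball. Its boundary in $\Sy_0$ is therefore a Lipschitz graph over the four-dimensional sphere.
\end{proof}

\subsection{Symmetric $T_3$s}

The $T_3$s of \cite{CS} reach the boundary of $\RH(\E)$, so they need a further argument.

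\begin{theorem}\label{thm:T3}
Let $r$ be a rotation of the cube of order three and let $x\in\LH(E)$. Then $\RH(\{x,rx,r^2x\})\subset\LH(E)$.
\end{theorem}

\begin{proof}
Let $m$ be the axis of $r$, and let $\sigma_1,\sigma_2,\sigma_3$ be the half-turns of the cube with axes perpendicular to $m$. Together with $r$ they generate a dihedral group of order six. Let $X\subset\LH(E)$ be the orbit of $x$ under it. We prove that $\RH(\{x,rx,r^2x\})\subset\LH(X)$. Subtracting a combination of $I$ and $m\otimes m$, we may assume that $X\subset W_m$. The claim is clear if $x$ and $rx$ are compatible. Otherwise $x,rx,r^2x$ form a $T_3$. By Lemma~\ref{lem:T3hull} and symmetry it suffices to show that one node lies in $\LH(X)$.

Take a frame whose second vector is the axis of $\sigma_1$ and whose third is $m$. Identify $e\in W_m$ with
\[
(a,b)=(e_{13}+ie_{23},\,e_{11}-ie_{12})\in\mathbb C^2 .
\]
Then $\det e=\re(a^2b)$, the rotation $r$ is multiplication by a cube root of unity, and $\sigma_1$ is complex conjugation. If we regard $(a,b)$ as a real $2\times2$ matrix with columns $a$ and $b$, the group acts by left multiplication with rotations and reflections.

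If $x$ is a singular $2\times2$ matrix, then $\CH(X)$ is a polygon whose adjacent vertices are mirror images, and Lemma~\ref{lem:edges} applies. So let $x$ be invertible.

\emph{Step 1: $t\RH(X)\subset\LH(X)$ for $0\le t<1$.}
Let $N_j=\sigma_j-I\in\R^{2\times2}$, and let $\G$ be the semigroup generated by the matrices $I+sN_j$ with $s\in[0,1]$. Then $\G X\subset\LH(X)$ by \eqref{eq:mallard}. By Corollary~\ref{cor:star} it suffices to show that $tI$ is interior to $\G$ for $0\le t<1$.

The $N_j$ form a basis of the symmetric matrices, their sum is $-3I$, and $[N_1,N_2]=[N_2,N_3]=[N_3,N_1]\ne0$. Consider
\[
M=(I+hs_1N_1)(I+hs_2N_2)(I+hs_3N_3)(I+hs_4N_2).
\]
The pair $\big(h^{-1}\operatorname{sym}(M-I),\,h^{-2}\operatorname{skew}M\big)$ is polynomial in $(h,s)$. At $h=0$ it equals
\[
\Big(s_1N_1+(s_2+s_4)N_2+s_3N_3,\ \ \tfrac12\big(s_1(s_2+s_4-s_3)+s_3(s_2-s_4)\big)[N_1,N_2]\Big).
\]
At $s=(1,\frac12,1,\frac12)$ this has value $(-3I,0)$ and invertible derivative. Hence $(1-3h)I$ is interior to $\G$ for small $h>0$. Taking products, so is $tI$ for $0<t<1$.

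It follows that $\G$ contains $\frac12R$ for all rotations $R$ near $I$. So for some $t_0>0$ it contains $t_0R$ for all rotations $R$. Every $2\times2$ matrix of operator norm one has the form $R(I+sN_1)R'$ with rotations $R,R'$ and $s\in[0,1]$. Thus $\G$ contains all small non-zero matrices. It also contains $0$, which is a product of two of them.

If the nodes coincide, they equal $0$ and we are done. Otherwise let $x+v$ be the node in the interior of the arm of $x$. By Step 1 it suffices to show that $x+v$ is interior to $\RH(X)$ in $W_m$.

\emph{Step 2: $x+v'\in\RH(X)$ for all compatible $v'\in W_m$ near $v$.}
The strains $\sigma_jx$ have sum zero and span $W_m$ modulo the plane $\mathbb Cx$ of the $T_3$. So every vector of the quotient is a non-negative combination of two of them. As $v$ is a positive combination of $rx-x$ and $r^2x-x$, we can write
\[
v'=c_1(x_1-x)+c_2(x_2-x),\qquad c_1,c_2>0,
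\]
with $x_1\in[rx,\sigma_jx]$ near $rx$ and $x_2\in[r^2x,\sigma_kx]$ near $r^2x$. These two segments are compatible by \eqref{eq:mallard}, so $x_1,x_2\in\LH(X)$. The strains $x,x_1,x_2$ still form a $T_3$, in which the arm of $x$ has direction $v'$. The arms depend continuously on the vertices, since the compatible directions are simple roots of a cubic. Hence that arm contains $x+v'$.

\emph{Step 3: every $u\in W_m$ near $v$ is the midpoint of a compatible segment whose end points are compatible strains near $v$.}
As $v$ is a non-zero complex multiple of $x$, both its components are non-zero. Let $u=(a,b)$ and $\zeta=\pm a^2b/|a^2b|$, with the sign chosen so that $\zeta$ is near $i$. Put
\[
\omega=e^{\pm i\pi/4},\qquad k=-2\re(\zeta\omega),\qquad u'=(\omega a,\,k\bar\zeta b).
\]
Then $\det u'=0$, and for real $s$ the determinant of $u+su'$ is a fixed non-zero multiple of
\[
\re\zeta+s^2\big(\re(\zeta\omega^2)+2k\re\omega\big).
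\]
At $\zeta=i$ the bracket equals $\pm1$, according to the choice of $\omega$. So for one of the two choices the determinant vanishes at a pair of small values $\pm s$.

Steps 2 and 3 show that $x+v$ is interior to $\RH(X)$.
\end{proof}

\begin{corollary}\label{cor:T3}
The level-1 $T_3$s, the level-2 $T_3$s and the five-dimensional continuum of $T_3$s constructed in \cite[Section 7]{CS} are contained in $\LH(\E)$.
\end{corollary}

\begin{proof}
Each of these $T_3$s has vertices $x,rx,r^2x$ for a rotation $r$ of order three. At level 1 we have $x\in\E$. In the other cases $x$ is a node of a level-1 $T_3$ or a finite laminate of such nodes, so $x\in\LH(\E)$ by the first case.
\end{proof}

\section{Strains not attained by finite laminates}\label{sec:nonlaminates}

\begin{theorem}\label{thm:notclosed}
Let $\E$ be the set of transformation strains of a monoclinic-I martensite with $\gamma\ne0$ and $D\ne0$. Assume one of the following.
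\begin{enumerate}
\item[(a)] $\eps<\delta$, and either $\gamma\ne\delta+\eps$ or $\delta>3\eps$.
\item[(b)] $\eps>\delta$, and either $\gamma<-2(\eps-\delta)$ or $\gamma>\max\{\delta+\eps,\,2(\eps-\delta)\}$.
\end{enumerate}
Then $\RH(\E)\setminus\LH(\E)$ contains a two-dimensional ruled surface. In particular $\LH(\E)$ is not closed, and $\LH_k(\E)\ne\LH_{k+1}(\E)$ for every $k$.
\end{theorem}

\begin{proof}
By \eqref{eq:face} and Theorem~\ref{thm:mirror} it suffices to find a face of $\CH(\E)$ that is a mirror tetrahedron with $a<0<c$. The last assertion then follows because each $\LH_k(\E)$ is compact.

As $\gamma\neq0$, a linear function of $d$ can take arbitrary values on the three rows of Table~\ref{tab:strains}. Hence, if we select some rows and take in each the maximisers of a fixed linear function $l\cdot p$, we obtain the vertex set of a face. Table~\ref{tab:faces} lists five faces $\{e^{(1)},e^{(j)},e^{(6)},e^{(k)}\}$ found in this way. The half-turn about the stated axis exchanges $e^{(1)}$ with $e^{(j)}$ and $e^{(6)}$ with $e^{(k)}$.

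\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c}
$(j,k)$ & range & $l$ & rows & axis & $\eps D\,a_j$\\ \hline
$(5,2)$ & $\eps<\delta$ & $(-1,1,1)$ & 1, 2 & $(0,1,-1)$ & $\eps\nu(\gamma-\nu)$\\
$(2,11)$ & $\eps<\delta$ & $(-1,1,1-s)$ & all & $(1,1,0)$ & $\eps^2(2\mu-\gamma)$\\
$(11,5)$ & $\eps\ne\delta$ & $(-\nu s,1,\nu s)$ & all & $(1,0,1)$ & $\frac14(\mu-\gamma)(\gamma^2+\gamma\mu-2\mu\nu)$\\
$(4,5)$ & $\eps\ne\delta$ & $(0,1,0)$ & 1, 2 & $(0,1,0)$ & $\delta(\gamma\delta-2\eps\nu)$\\
$(7,4)$ & $\eps>\delta$ & $(\delta,\eps,-\eps)$ & 1, 2 & $(0,1,1)$ & $\mu(\gamma\delta+\eps\mu)$
\end{tabular}
\caption{Faces of $\CH(\E)$ that are mirror tetrahedra. Here $s>0$ is small.}\label{tab:faces}
\end{table}

By \eqref{eq:det}, $\det(e^{(6)}-e^{(1)})=-4\eps D\ne0$. For $j\in\{2,4,5,7,11\}$ the same formula gives
\[
\det\big(x(e^{(1)}-e^{(j)})+y(e^{(6)}-e^{(j)})\big)=-4\eps D\,xy\,\big(a_jx+(a_j-1)y\big),
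\]
with $a_j$ as in the table. In each face, $e^{(1)}-e^{(j)}$ and $e^{(6)}-e^{(k)}$ are independent. They span the plane reversed by the half-turn, which consists of compatible strains and so does not contain $e^{(6)}-e^{(1)}$. Thus each face is a mirror tetrahedron in two ways:
\[
(e^{(1)},e^{(j)},e^{(6)},e^{(k)})\ \text{ with }a=a_j,\qquad (e^{(6)},e^{(k)},e^{(1)},e^{(j)})\ \text{ with }a=1-a_k .
\]
The parameter $c$ is the same for both. To find it, divide the quadratic factor in \eqref{eq:cubic} by $-4\eps D$, using the first labelling. The resulting quadratic form takes the values $a_j$ and $1-a_k$ on the horizontal edges and $1,1,0,0$ on the other four. Its value on the vector joining the midpoints of the horizontal edges is therefore
\[
c=c_{j,k}=\tfrac14(1-a_j+a_k).
\]

\emph{Case (a).} In the first three faces each of $2,5,11$ occurs once as $j$ and once as $k$. If the least of $a_2,a_5,a_{11}$ is negative, take it as $a_j$. If the greatest exceeds $1$, take it as $a_k$. Either way we get $a<0$ and $c\ge\frac14$.

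It remains to exclude that all three lie in $[0,1]$. Since $1-a_2=\mu(\gamma-\mu)/D$, the inequality $a_2(1-a_2)\ge0$ gives $\gamma\ge\mu$. Then $D>0$, and $a_{11}\ge0$ forces $\gamma=\mu$. In that case $a_5=2\nu/\mu$, and $a_5\le1$ means $\delta\le3\eps$. This contradicts (a).

\emph{Case (b).} Now $\nu<0$. We compute
\[
c_{11,5}=\frac{(\gamma-\nu)^2(\gamma+2\nu)}{16\eps D},\qquad c_{4,5}=-\frac{\gamma\nu^2}{4\eps D},\qquad c_{7,4}=-\frac{\delta^2}D,\qquad 1-a_5=\frac{\eps(\gamma-2\nu)}D .
\]
If $\gamma>\max\{\mu,-2\nu\}$, then $D>0$ and $a_{11}<0<c_{11,5}$. Let $\gamma<2\nu$. If $D>0$, then $1-a_5<0<c_{4,5}$. If $D<0$ and $\gamma\le-\mu$, then $a_{11}<0<c_{11,5}$. If $D<0$ and $\gamma>-\mu$, then $a_7<0<c_{7,4}$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

\subsection{Mathematical comments}

\paragraph{The size of the difference.}
Under the hypotheses of Theorem~\ref{thm:notclosed}, the Hausdorff dimension of $\RH(\E)\setminus\LH(\E)$ lies between two and four. We do not know its exact value.

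\paragraph{The remaining parameters.}
Theorem~\ref{thm:closure} holds without restriction. Whether $\LH(\E)$ is closed is decided by Theorem~\ref{thm:notclosed} and Remark~\ref{rem:trivial}, except in two cases. One is the non-generic case $\gamma=\delta+\eps$, $\eps<\delta\le3\eps$, of kind Ia. The other is the range $-2(\eps-\delta)\le\gamma\le\max\{\delta+\eps,2(\eps-\delta)\}$ of kind Ib. The tetrahedral faces without mirror symmetry are the natural place to look next.

\paragraph{The quasiconvex hull.}
Theorem~\ref{thm:notclosed} implies $\LH(\E)\ne\QH(\E)$ for the parameters it covers. Our methods do not decide whether $\RH(\E)=\QH(\E)$.

\subsection{Implications for mechanics}

With the lattice parameters of \cite[Table 2]{CS}, the triple $(\gamma,\delta+\eps,D)$ is approximately $(0.068,0.101,0.0024)$ for NiTi, $(0.012,0.200,-0.0015)$ for CuZr and $(0.064,0.093,0.0021)$ for TiNiCu. All three materials satisfy hypothesis (a) of Theorem~\ref{thm:notclosed}. In the model, each therefore has recoverable strains that no finite laminate attains, and no lamination bound of fixed order is exact.

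On the other hand, by Theorem~\ref{thm:closure} the bounds $\LH_k(\E)$ converge to $\RH(\E)$ in the Hausdorff metric. So in a martensite with a cubic parent phase, any strain produced by a $T_3$ microstructure, or by another laminate of infinite order, is produced to arbitrary accuracy by finitely many levels of twinning.

\end{document}
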